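\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bl}{\boldsymbol{\lambda}}

\begin{document}

\title{A short proof of the invariant manifold theorem
for analytic difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of de la Llave and Lomel\'{\i}
on the existence and uniqueness of analytic non-resonant invariant manifolds
for implicit difference equations. Once the first variable has been removed
from the nonlinear terms, the Taylor coefficients of the parameterization
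can be bounded by induction, using a geometric series and Cauchy's
inequality. No function space, contraction estimate or majorant series is
needed. The proof also gives a lower bound for the radius of convergence
and analytic dependence on parameters.
\end{abstract}

\section{Introduction}

\subsection{Difference equations}

This paper concerns solutions that converge to a fixed point of an analytic
difference equation
\begin{equation}\label{eq:diff}
Z(\theta_k,\theta_{k+1},\ldots,\theta_{k+N})=0,\qquad k\geq0.
\end{equation}
Equations of this type describe, for instance, the equilibria of chains of
particles or spins. They need not determine $\theta_{k+N}$ from the
preceding terms.

De la Llave and Lomel\'{\i} \cite[Theorem 4.1]{LL12} proved that, at a
non-singular fixed point, each stable non-resonant family of eigenvalues
gives rise to solutions $\theta_k=P(\Lambda^kz)$, where $\Lambda$ is a
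diagonal contraction and $P$ is analytic. Our purpose is to give a simpler
proof of this theorem, with the same hypotheses and conclusion.

The Taylor series of $P$ is easy to find, and the difficulty is its
convergence. We first rewrite the equation so that its nonlinear part
involves $P(\Lambda z),\ldots,P(\Lambda^Nz)$, but not $P(z)$. Suppose, after
rescaling $z$, that the coefficients found so far have size at most
$\varepsilon$. Because $\Lambda$ contracts, the arguments of the nonlinear
part are then $O(\varepsilon)$ on the unit polydisk, however many
coefficients there are. So the nonlinear part is $O(\varepsilon^2)$, and by
Cauchy's inequality the next coefficients again have size at most
$\varepsilon$.

\subsection{Some earlier proofs}

Convergence in problems of this kind is usually proved in one of three ways.

The first is functional analytic. Following \cite{Mey75,CFL03,CFL05}, the
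proof in \cite{LL12} sets up a Banach algebra of power series, proves that
composition with $Z$ is an analytic operator, inverts its derivative, and
applies the implicit function theorem in Banach spaces. One can use the
contraction principle instead, at the price of a Lipschitz estimate for the
composition operator. See \cite[\S5]{IY08} for linearization problems and
\cite{KL26} for recent work on maps with resonances.

The second is the method of majorants, used by Poincar\'e \cite{Poi90} and
Leau \cite{Lea97}. Its closest instance to the present problem that we know
is \cite{GGL20}, on scalar polynomial $q$-difference equations. For an
analytic nonlinearity, one majorizes it by Cauchy's inequality, solves an
auxiliary equation by the ordinary implicit function theorem, and shows by
comparing two recursions that the auxiliary solution dominates the formal
one. We use the same two textbook facts, but dispense with the auxiliary
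equation and the comparison. We never have to estimate products or
compositions of series term by term.

The third goes back to Koenigs; see \cite{Ste57,RR88} for several variables.
One takes an approximate solution of sufficiently high order, iterates it,
and proves that the iterates stay in the domain and converge geometrically.
Our existence proof has no such iteration, and it treats low and high orders
alike.

Several of our ingredients are known. The formal recursion and the bound on
its matrices are classical, and appear in \cite[\S\S4.3, 4.5]{LL12}; both
are proved again below. That composition with a contraction improves
analyticity is also a familiar idea, used in \cite[\S5]{LL12} for singular
equations. What we add is the direct induction described above. We know of
no earlier source for it.

\subsection{Organization of the paper}

Sections~\ref{sec:setup} and~\ref{sec:linear} fix the notation and the
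hypotheses. The Main Theorem is stated in Subsection~\ref{sec:state} and
proved in Subsection~\ref{sec:proof}. Section~\ref{sec:more}, which is not
needed for that proof, deals with real solutions, uniqueness among smooth
solutions, and parameters.

\section{General setup}\label{sec:setup}

\subsection{Parameterized solutions}

The problem is local, so we work in a chart centered at the fixed point and
extend $Z$ to complex arguments. Thus $Z$ is analytic (that is, holomorphic)
near the origin of $(\CC^d)^{N+1}$, takes values in $\CC^d$, and satisfies
$Z(0)=0$. Given an $m\times m$ matrix $\Lambda$, we look for a function $P$
from a neighborhood of $0\in\CC^m$ to $\CC^d$ such that, for small $z$,
\begin{equation}\label{eq:inv}
Z\left(P(z),P(\Lambda z),\ldots,P(\Lambda^Nz)\right)=0,\qquad P(0)=0.
\end{equation}
When $\Lambda$ is a contraction, the sequences $\theta_k=P(\Lambda^kz)$ then
solve \eqref{eq:diff} and tend to $0$.

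Throughout, $\|\cdot\|$ is the maximum norm on vectors and the induced norm
on matrices. For $\alpha\in\mathbb{Z}_+^m$ we put
$|\alpha|=\alpha_1+\cdots+\alpha_m$ and
$z^\alpha=z_1^{\alpha_1}\cdots z_m^{\alpha_m}$. The coefficient of $z^\alpha$
in a series $f$ is written $[f]_\alpha$.

\subsection{Two facts from complex analysis}

Apart from elementary properties of power series, the proof uses only the
following finite-dimensional results \cite[\S\S2.1, 2.2]{Hor90}.

\medskip\noindent
\emph{Implicit function theorem.} Let $F(x,y)$ be analytic near
$(0,0)\in\CC^d\times\CC^\ell$, with values in $\CC^d$. If $F(0,0)=0$ and
$\partial_xF(0,0)$ is invertible, there is an analytic $G$ with $G(0)=0$ such
that, near $(0,0)$, the equation $F(x,y)=0$ is equivalent to $x=G(y)$.

\medskip\noindent
\emph{Cauchy's inequality.} If $f$ is analytic in a neighborhood of the
polydisk $\|z\|\leq r$, with values in $\CC^d$, then
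$\|[f]_\alpha\|\,r^{|\alpha|}\leq\sup_{\|z\|\leq r}\|f(z)\|$ for every
$\alpha$.

\section{Linear analysis}\label{sec:linear}

Let $B_j=\partial_jZ(0)$ be the derivative of $Z$ with respect to $\theta_j$
at the origin, and let
\[
T(\lambda)=\sum_{j=0}^N\lambda^jB_j.
\]

\begin{defi}[Eigenvalues]
A number $\lambda\in\CC$ is an eigenvalue of the fixed point, with
eigenvector $v\in\CC^d\setminus\{0\}$, if $T(\lambda)v=0$.
\end{defi}

\begin{defi}[Stability and non-resonance]
A vector of eigenvalues $\bl=(\lambda_1,\ldots,\lambda_m)$ is stable if
$|\lambda_i|<1$ for every $i$. It is non-resonant if
$\det T(\bl^\alpha)\neq0$ whenever $|\alpha|\geq2$.
\end{defi}

These conditions enter the estimates through two constants.

\begin{lemm}\label{lem:const}
If $B_0$ is invertible and $\bl$ is stable and non-resonant, then
\[
C:=\sup_{|\alpha|\geq2}\left\|T(\bl^\alpha)^{-1}\right\|<\infty,
\qquad
L:=\sum_{\alpha\in\mathbb{Z}_+^m}|\bl^\alpha|<\infty.
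\]
\end{lemm}

\begin{proof}
As $|\alpha|\to\infty$ we have $\bl^\alpha\to0$, so
$T(\bl^\alpha)^{-1}\to B_0^{-1}$ and $C$ is finite. Summing geometric series
gives $L=\prod_{i=1}^m(1-|\lambda_i|)^{-1}$.
\end{proof}

\section{Existence and analyticity of solutions}\label{sec:main}

\subsection{Statement of the Main Theorem}\label{sec:state}

\begin{theo}[de la Llave and Lomel\'{\i}]\label{thm:main}
Suppose that $Z$ is analytic near the origin, $Z(0)=0$, and $B_0$ is
invertible. Suppose that $\bl=(\lambda_1,\ldots,\lambda_m)$ is a stable
non-resonant vector of eigenvalues, and choose an eigenvector $v_i$ for each
$\lambda_i$. Put $\Lambda=\diag(\lambda_1,\ldots,\lambda_m)$ and
$V=(v_1\cdots v_m)$.

Then \eqref{eq:inv} has an analytic solution $P$ with $P'(0)=V$. Any two
such solutions coincide near the origin.
\end{theo}

\begin{remark}
The matrix $B_N$ may be singular, and the fixed point need not be
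hyperbolic. The $\lambda_i$ need not be distinct, nor the $v_i$ independent.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent\emph{Step 1: removing $\theta_0$ from the nonlinear terms.}
Write $\theta=(\theta_1,\ldots,\theta_N)$. Since $B_0$ is invertible, near
the origin the equation $Z(\theta_0,\theta)=0$ is equivalent to
$\theta_0=G(\theta)$, with $G$ analytic and $G(0)=0$. This in turn is
equivalent to
\[
\sum_{j=0}^NB_j\theta_j=R(\theta),
\qquad\text{where}\quad
R(\theta):=B_0G(\theta)+\sum_{j=1}^NB_j\theta_j.
\]
Differentiating $Z(G(\theta),\theta)=0$ gives $B_0\,\partial_jG(0)+B_j=0$, so
$R$ has no constant or linear terms. Equation \eqref{eq:inv} becomes
\begin{equation}\label{eq:reduced}
\sum_{j=0}^NB_j\,P\circ\Lambda^j=\mathcal{N}(P)
:=R\left(P\circ\Lambda,\ldots,P\circ\Lambda^N\right),\qquad P(0)=0.
\end{equation}

\medskip\noindent\emph{Step 2: the formal solution.}
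Let $P=\sum_{|\alpha|\geq1}P_\alpha z^\alpha$ be a formal series, and let
$P^{\leq n}$ be the sum of its terms of degree at most $n$. The coefficient
of $z^\alpha$ on the left of \eqref{eq:reduced} is $T(\bl^\alpha)P_\alpha$.
On the right, each monomial of $R$ yields a product of at least two series
without constant term, so the terms of degree $n+1$ depend only on
$P^{\leq n}$. Hence $P$ solves \eqref{eq:reduced} formally if and only if
\begin{equation}\label{eq:rec}
T(\bl^\alpha)P_\alpha=\left[\mathcal{N}(P^{\leq n})\right]_\alpha
\qquad\text{for all } n\geq0 \text{ and } |\alpha|=n+1.
\end{equation}
The condition $P'(0)=V$ prescribes $P^{\leq1}(z)=Vz$. The case $n=0$ of
\eqref{eq:rec} then reads $T(\lambda_i)v_i=0$, which is true. For $n\geq1$,
the matrix $T(\bl^\alpha)$ is invertible and \eqref{eq:rec} determines
$P_\alpha$. So there is exactly one formal solution, and at most one analytic
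solution.

\medskip\noindent\emph{Step 3: convergence.}
Choose $\rho,K>0$ such that $R$ is analytic in a neighborhood of the polydisk
$\|\theta\|\leq\rho$ and $\|R(\theta)\|\leq K\|\theta\|^2$ on that polydisk.
With $C$ and $L$ as in Lemma~\ref{lem:const}, choose $\varepsilon>0$ and then
$r>0$ so small that
\begin{equation}\label{eq:choice}
L\varepsilon\leq\rho,\qquad CKL^2\varepsilon\leq1,\qquad
r\max_i\|v_i\|\leq\varepsilon.
\end{equation}
We claim that
\begin{equation}\label{eq:bound}
\|P_\alpha\|\,r^{|\alpha|}\leq\varepsilon
\qquad\text{for all } |\alpha|\geq1.
\end{equation}
This holds for $|\alpha|=1$ by the choice of $r$. Assume it for
$1\leq|\alpha|\leq n$. If $\|z\|\leq r$ and $j\geq1$, then
\begin{equation}\label{eq:key}
\left\|P^{\leq n}(\Lambda^jz)\right\|
\leq\sum_{1\leq|\alpha|\leq n}\|P_\alpha\|\,r^{|\alpha|}\,|\bl^\alpha|^j
\leq L\varepsilon\leq\rho.
\end{equation}
Thus $\mathcal{N}(P^{\leq n})$ is analytic in a neighborhood of the polydisk
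$\|z\|\leq r$, and is bounded on that polydisk by $K(L\varepsilon)^2$. For
$|\alpha|=n+1$, equation \eqref{eq:rec} and Cauchy's inequality give
\[
\|P_\alpha\|\,r^{|\alpha|}\leq CK(L\varepsilon)^2\leq\varepsilon,
\]
which proves the claim.

By \eqref{eq:bound}, the series $P$ converges to an analytic function on
$\|z\|<r$. The two sides of \eqref{eq:reduced} are then analytic near $0$ and
have the same Taylor series, so they are equal. By Step 1, $P$ solves
\eqref{eq:inv}. \qed

\begin{remark}
By \eqref{eq:choice}, the series converges at least on the polydisk
\[
\|z\|<\frac{1}{\max_i\|v_i\|}\,
\min\left\{\frac{\rho}{L},\,\frac{1}{CKL^2}\right\}.
\]
\end{remark}

\begin{remark}
The only purpose of Step 1 is to exclude $j=0$ from \eqref{eq:key}. The
implicit function theorem is applied there to $Z$ itself, and involves
neither $P$ nor $\Lambda$. For the standard map and the Frenkel-Kontorova
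and Froeschl\'e models studied in \cite{LL12}, the nonlinear terms are
already free of $\theta_0$, and the step can be skipped.
\end{remark}

\section{Real solutions and dependence on parameters}\label{sec:more}

We keep the hypotheses of Theorem~\ref{thm:main} and the notation of its
proof.

\subsection{Real solutions}

Suppose that $Z$ is real for real arguments, and that there is an involution
$\pi$ of $\{1,\ldots,m\}$ with $\lambda_{\pi(i)}=\overline{\lambda_i}$ and
$v_{\pi(i)}=\overline{v_i}$. The antilinear involution $\sigma$ given by
$(\sigma z)_i=\overline{z_{\pi(i)}}$ commutes with $\Lambda$. Its fixed
points form a $\Lambda$-invariant real subspace $E$, and $\CC^m=E\oplus iE$.
For real eigenvalues and eigenvectors one takes $\pi$ to be the identity, and
$E=\mathbb{R}^m$.

Let $q=\max_i|\lambda_i|$, let $A$ be a Lipschitz constant for $G$ near $0$,
and let $k\geq1$ be an integer with $Aq^k<1$. The second part of the next
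result uses a standard argument from linearization theory; compare
\cite{Ste57}.

\begin{prop}
The function $P$ is real on a neighborhood of $0$ in $E$. If $Q$ is a $C^k$
solution of \eqref{eq:inv} on a neighborhood of $0$ in $E$, and
$Q'(0)=V|_E$, then $Q=P$ near $0$ in $E$.
\end{prop}

\begin{proof}
The function $z\mapsto\overline{P(\sigma z)}$ is an analytic solution of
\eqref{eq:inv} with derivative $V$ at $0$. By uniqueness it equals $P$, so
$P$ is real on $E$.

The Taylor polynomial of $Q$ of degree $k$ extends uniquely to a complex
polynomial on $\CC^m$. It solves \eqref{eq:reduced} up to an analytic error
that is $o(\|z\|^k)$ on $E$, and this error therefore has no terms of degree
at most $k$. So the polynomial satisfies \eqref{eq:rec} for $|\alpha|\leq k$,
and equals $P^{\leq k}$. Consequently
\[
M(s):=\sup\{\|P(z)-Q(z)\|:z\in E,\ \|z\|\leq s\}=o(s^k).
\]
Both $P$ and $Q$ solve $f=G(f\circ\Lambda,\ldots,f\circ\Lambda^N)$ near $0$,
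so $M(s)\leq AM(qs)$ for all small $s$. For such $s$ we get
$M(s)\leq A^nM(q^ns)=o\left((Aq^k)^n\right)$ as $n\to\infty$, and hence
$M(s)=0$.
\end{proof}

\begin{example}
Uniqueness does require some regularity. For
$Z=\theta_0-5\theta_1+6\theta_2$ the eigenvalues are $1/2$ and $1/3$, and
$1/2$ is non-resonant. With $\Lambda=1/2$, each of the functions
$Q(z)=z+c|z|^{\log_23}$, $c\in\mathbb{R}$, is a $C^1$ solution of
\eqref{eq:inv} on $\mathbb{R}$ with $Q'(0)=1$.
\end{example}

\subsection{Dependence on parameters}

\begin{prop}
Let $Z_\mu$ be jointly analytic in its arguments and in a parameter $\mu$
near $0\in\CC^p$, with $Z_\mu(0)=0$. Let $\lambda_i(\mu)$ and $v_i(\mu)$,
$1\leq i\leq m$, be eigenvalues and eigenvectors depending analytically on
$\mu$. If the hypotheses of Theorem~\ref{thm:main} hold at $\mu=0$, then they
hold for small $\mu$, and the solution $P_\mu(z)$ is jointly analytic near
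$(\mu,z)=(0,0)$.
\end{prop}

\begin{proof}
Carry out Step 1 with $\mu$ among the independent variables. Then $R_\mu$ is
jointly analytic, so $\rho$ and $K$ can be taken independent of small $\mu$.
The numbers $|\lambda_i(\mu)|$ stay below a constant less than $1$, which
bounds $L$. The matrices $T_\mu(\lambda)^{-1}$ exist and are bounded for
$(\mu,\lambda)$ near $(0,0)$. This bounds $T_\mu(\bl(\mu)^\alpha)^{-1}$ for
all $\alpha$ outside a fixed finite set. For the remaining $\alpha$ with
$|\alpha|\geq2$, invertibility and a bound follow by continuity from $\mu=0$.

Hence one pair $\varepsilon,r$ satisfies \eqref{eq:choice} for all small
$\mu$. By \eqref{eq:rec}, each coefficient of $P_\mu$ is analytic in $\mu$.
By \eqref{eq:bound}, the series converges uniformly for small $\mu$ and
$\|z\|\leq r/2$, so its sum is jointly analytic.
\end{proof}

\section{Final comments}

The numerical algorithms of \cite{LL12} compute $P$ by matching powers of
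$z$. The proof above shows that this recursion, written in the form
\eqref{eq:rec}, also yields convergence directly. The estimate
\eqref{eq:bound} bounds the truncation error as well. For $m=1$ and
$|z|\leq tr$ with $t<1$, it gives
$\|P(z)-P^{\leq n}(z)\|\leq\varepsilon t^{n+1}/(1-t)$.

The paper \cite{LL12} contains separate theorems on singular limits and on
finitely differentiable equations. We have not addressed them here: Step 1
uses the invertibility of $B_0$, and Step 3 uses analyticity.

\begin{thebibliography}{GGL20}

\bibitem[CFL03]{CFL03}
X.~Cabr\'e, E.~Fontich, and R.~de~la Llave.
The parameterization method for invariant manifolds I: Manifolds associated
to non-resonant subspaces.
\emph{Indiana Univ. Math. J.}, 52:283--328, 2003.

\bibitem[CFL05]{CFL05}
X.~Cabr\'e, E.~Fontich, and R.~de~la Llave.
The parameterization method for invariant manifolds III: Overview and
applications.
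\emph{J. Differential Equations}, 218:444--515, 2005.

\bibitem[GGL20]{GGL20}
R.~Gontsov, I.~Goryuchkina, and A.~Lastra.
On the convergence of generalized power series solutions of $q$-difference
equations. arXiv:2011.06384, 2020.

\bibitem[H\"or90]{Hor90}
L.~H\"ormander.
\emph{An Introduction to Complex Analysis in Several Variables}.
North-Holland, third edition, 1990.

\bibitem[IY08]{IY08}
Yu.~Ilyashenko and S.~Yakovenko.
\emph{Lectures on Analytic Differential Equations}.
Graduate Studies in Mathematics 86. Amer. Math. Soc., 2008.

\bibitem[KL26]{KL26}
F.~Kogelbauer and R.~de~la Llave.
Existence and regularity of stable resonant spectral submanifolds and
linearization maps. arXiv:2609.18236, 2026.

\bibitem[Lea97]{Lea97}
L.~Leau.
\'Etude sur les \'equations fonctionnelles \`a une ou \`a plusieurs
variables.
\emph{Ann. Fac. Sci. Toulouse (1)}, 11:E1--E110, 1897.

\bibitem[LL12]{LL12}
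R.~de~la Llave and H.~E. Lomel\'{\i}.
Invariant manifolds for analytic difference equations.
\emph{SIAM J. Appl. Dyn. Syst.}, 11:1614--1651, 2012.
Numbering refers to arXiv:1205.4006.

\bibitem[Mey75]{Mey75}
K.~R. Meyer.
The implicit function theorem and analytic differential equations.
In \emph{Dynamical Systems, Warwick 1974}, Lecture Notes in Math. 468,
pages 191--208. Springer, 1975.

\bibitem[Poi90]{Poi90}
H.~Poincar\'e.
Sur une classe nouvelle de transcendantes uniformes.
\emph{J. Math. Pures Appl. (4)}, 6:313--365, 1890.

\bibitem[RR88]{RR88}
J.-P. Rosay and W.~Rudin.
Holomorphic maps from $\CC^n$ to $\CC^n$.
\emph{Trans. Amer. Math. Soc.}, 310:47--86, 1988.

\bibitem[Ste57]{Ste57}
S.~Sternberg.
Local contractions and a theorem of Poincar\'e.
\emph{Amer. J. Math.}, 79:809--824, 1957.

\end{thebibliography}

\end{document}
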